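# Monotone learning at optimal rates, and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A learner is *monotone* if, under every distribution, its expected risk never increases with the sample size. Bousquet et al. (2022) showed that every classifier can be made monotone at an additive cost of $O(\sqrt{\log n/n})$, and left the optimal monotone PAC rate open. We show that monotonicity costs only a constant factor. Every VC class has a monotone learner whose sample complexity is simultaneously optimal in the dimension, accuracy, confidence and noise level. We also give transformations with overhead $O(1/\sqrt n)$ for convex regression and $O(1/n)$ for squared loss. Finally, we show that there is no transformation for arbitrary bounded losses, and that a class of VC dimension two has no consistent monotone proper learner.

## 1. Introduction

Examples $z$ are drawn i.i.d. from an unknown distribution $D$. A hypothesis $h$ has loss $\ell(h,z)\in[0,1]$ and risk $L(h)=\mathbb E\,\ell(h,z)$. The loss of a randomized hypothesis is averaged over its randomness.

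Learners are measurable and may be randomized. Let $R_n(A)$ be the expected risk of learner $A$ on $n$ examples. We call $A$ **monotone** if $R_{n+1}(A)\le R_n(A)$ for all $n$ and all $D$. The letters $c,C$ denote positive absolute constants that may change from line to line.

### Previous results

Devroye, Györfi and Lugosi [3] conjectured that no universally consistent classifier is monotone. Pestov [10] disproved this. In a COLT open problem, Viering, Mey and Loog [12] asked which learners are monotone and how monotonicity relates to learnability. In [5] they showed that several standard empirical risk minimizers (ERMs) are not monotone.

The best general result is due to Bousquet, Daniely, Kaplan, Mansour, Moran and Stemmer [1]. For classification with finitely many labels, they transform any $A$ into a monotone $M$ with
$$R_n(M)\le R_m(A)+O\big(\sqrt{\log n/n}\big),\qquad n/30-1\le m\le n.$$
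This loses a logarithm in the agnostic case. In the realizable case it gives a sample bound quadratic in $1/\epsilon$, whereas the optimum is linear. They explicitly leave the optimal monotone PAC rate open, and suggest extending their framework to other losses.

For general bounded losses, Mhammedi [8] obtains monotonicity with high probability, and in expectation up to an additive term. That work does not decide whether exact monotonicity is always achievable.

### New results

**Theorem 1 (classification).** Consider the zero-one loss with $k\ge2$ labels. For every learner $A$ and $\delta\in(0,1/2]$ there is a learner $M$, making $O(\log n)$ black-box calls to $A$, with the following properties.

**(a)** $M$ is monotone.

**(b)** Let $n\ge5$, and let $m$ be the largest power of $4$ with $5m\le n$. For every $D$,
$$\sqrt{R_n(M)}\le\sqrt{R_m(A)}+C\sqrt{\log(1/\delta)/n}.$$

**(c)** For a fixed block $S'$ of $m$ examples in the sample $S$, with probability at least $1-\delta$,
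$$\sqrt{L(M(S))}\le\sqrt{L(A(S'))}+C\sqrt{\log(1/\delta)/n}.$$

The constant does not depend on $k$. With $\delta=1/2$, the overhead in (b) is $O\big(\sqrt{R_m(A)/n}+1/n\big)$.

For $k=2$ the output is an ordinary classifier. For $k>2$ it may be a randomized classifier. Drawing an ordinary classifier from it preserves (a) and (b).

**Corollary (optimal monotone PAC learning).** Let $\mathcal H$ be a binary class of VC dimension $d\ge1$, and let $\delta\in(0,1/2]$. There is a monotone learner $M$ such that for all $D$ and $n\ge1$, with probability at least $1-\delta$,
$$L(M(S))\le L^*+C\left(\sqrt{\frac{L^*(d+\log(1/\delta))}{n}}+\frac{d+\log(1/\delta)}{n}\right),\tag{1}$$
where $L^*=\min_{h\in\mathcal H}L(h)$.

*Proof.* Mathiasen, Qian and Zhivotovskiy [7, Theorem 1] construct a learner satisfying (1), without monotonicity. Up to constants, (1) is equivalent to
$$\sqrt L\le\sqrt{L^*}+C\sqrt{(d+\log(1/\delta))/n}.$$
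Apply Theorem 1(c) to their learner, using $\delta/2$ in both results. The case $n<5$ is trivial. ∎

Bound (1) matches the minimax lower bound for unrestricted learners; see [3, 7]. In particular, the monotone sample complexity is $\Theta((d+\log\frac1\delta)/\epsilon)$ in the realizable case and $\Theta((d+\log\frac1\delta)/\epsilon^2)$ in the agnostic case. For these two cases, Hanneke's learner [4] and ERM, respectively, can replace [7].

**Theorem 2 (regression).** Let predictors take values in $[0,1]$, and let $A$ be any learner. In each case below there is a monotone $M$ satisfying the stated bound for all $D$ and $n\ge C$, with some $m=m(n)\in[cn,n]$.

**(a)** If the loss is convex in the prediction, then $R_n(M)\le R_m(A)+C/\sqrt n$.

**(b)** For squared loss with labels in $[0,1]$,
$$R_n(M)-L_{\mathcal F}\le2\big(R_m(A)-L_{\mathcal F}\big)+C/n.$$
Here $\mathcal F$ is any convex set of predictors containing the constant $1/2$ and the outputs of $A$, and $L_{\mathcal F}=\inf_{\mathcal F}L$. In particular, $L_{\mathcal F}$ may be the Bayes risk.

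**Theorem 3 (consistency).** For every bounded loss, every countable class has a consistent monotone proper learner. If the input space is standard Borel, predictions lie in a separable metric space, and the bounded loss is continuous in the prediction, then there is a monotone universally Bayes-consistent learner.

A learner is *proper* if its outputs lie in the class. It is *consistent* if its expected risk tends to the infimum over the class for every $D$.

**Theorem 4 (impossibility).**

**(a)** For every $d\ge2$ there is a binary class of VC dimension $d$ with the following property. Every proper learner that is monotone for $n\ge d-1$ has $R_n=1$ for all $n\ge d-1$ on some realizable distribution.

**(b)** For every prime $q\ge23$ there is a class of $q^2$ binary classifiers, of VC dimension $2$, for which monotone proper learners need $\Omega(\log q)$ examples to guarantee expected risk $1/2$ on realizable distributions. No ERM for this class is monotone, however ties are broken.

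**(c)** There is a bounded loss for which ERM has expected excess risk $O(1/\sqrt n)$ uniformly in $D$, but for every consistent learner and every $N$ there are $D$ and $n\ge N$ with $R_{n+1}>R_n$.

Thus, for general bounded losses, learnability does not imply monotone learnability.

### The idea

We build on the analysis of competing learners by Mansour, Slivkins and Wu [6]. In their model a learner receives a *random number* of examples. Its performance is therefore an average of its learning curve, and monotone learners can be compared through stochastic dominance of their sample counts. They show that a hard choice of the better competitor prevents exploration, while a softened choice lets the better algorithm win.

We use a random sample count as a design tool. A hypothesis competes against its mirror image in a duel whose learning curve is monotone. We soften the duel by giving it a random number of examples, with a heavy lower tail. As the count grows stochastically, the risk falls by a guaranteed amount. This improvement pays for occasionally adopting a worse hypothesis.

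The outer scheme comes from [1]: keep an incumbent, test challengers, and pay for mistakes by reducing a deliberate handicap. Their handicap is noise at a preset rate, which calls for tests with polynomially small error probability and hence a logarithm. Our handicap adapts to the incumbent's risk, so for fixed $\delta$, tests with constant error probability suffice.

## 2. Duels with a random sample count

Let $\alpha=1/k$. The **mirror** $h^\circ$ of a classifier $h$ predicts a uniformly random label other than $h(x)$. Define $\beta$ by $L(h)=1-\alpha-\beta$. Then
$$L(h^\circ)=1-\alpha+\frac{\alpha\beta}{1-\alpha}.$$
Put
$$\mu=\min\{L(h),L(h^\circ)\},\qquad \gamma=1-\alpha-\mu,\qquad q=\alpha+|\beta|.$$
We have $0\le\gamma\le|\beta|$, $q\le1$, and $|L(h)-L(h^\circ)|\le2|\beta|$.

Each example gives a coin that succeeds when $h$ is correct. Its success probability is $a=\alpha+\beta$.

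The **duel of length $m$** selects $h$ if the number of successes among $m$ coins exceeds a threshold, and selects $h^\circ$ if it is below the threshold. We choose the threshold, and randomize at equality, so that $h$ is selected with probability exactly $\alpha$ when $a=\alpha$.

Let $\varphi_m$ be the probability of selecting $h$. The winner's expected risk is $1-\alpha-g(m)$, where
$$g(m)=\frac{\beta(\varphi_m-\alpha)}{1-\alpha}.$$

The *size* of a selection rule is its probability of selecting $h$ when $a=\alpha$. The likelihood ratio is monotone in the number of successes, so the Neyman–Pearson lemma gives the following comparisons among rules using $m$ coins:

- If $\beta>0$, the duel selects $h$ at least as often as any rule of size at most $\alpha$.
- If $\beta<0$, the duel selects $h$ at most as often as any rule of size at least $\alpha$.

**Lemma 1.**

1. $g$ is nondecreasing, $g(0)=0$, $g(1)\ge\beta^2$, and $g(m)\le\gamma$.
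2. For $m\ge1$,
$$c\,q|\beta|\min\{1,|\beta|\sqrt m\}\le g(m)\le4\beta^2\sqrt{m/q}.$$
3. The duel selects the worse competitor with probability at most $e^{2-m\beta^2}$. Hence $\gamma-g(m)\le2|\beta|e^{2-m\beta^2}$.

*Proof.* (1) Ignoring the last coin preserves size, so $g$ is nondecreasing. The rule that selects $h$ when the first coin succeeds has size $\alpha$. Hence $|\varphi_m-\alpha|\ge|\beta|$ for $m\ge1$. Finally, the winner has risk at least $\mu$.

(2) Convert each coin $B$ into a new coin with success probability $(1+B-\alpha)/2$. The new coins have mean $1/2+\beta/2$. Take the majority of $r$ of them, where $r$ is the largest odd number at most $m$. At coin mean $1/2+y$, the probability of a successful majority has derivative
$$r\binom{r-1}{(r-1)/2}(1/4-y^2)^{(r-1)/2}.$$
This is nonnegative, and is at least $c\sqrt m$ for $|y|\le1/(2\sqrt m)$.

Select $h$ with probability $2\alpha$ if the majority succeeds, and never otherwise. This rule has size $\alpha$, so
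$$|\varphi_m-\alpha|\ge c\alpha\min\{1,|\beta|\sqrt m\}.$$
Together with $|\varphi_m-\alpha|\ge|\beta|$, this proves the lower bound.

For the upper bound, note that $a+\alpha\ge q/2$ and $1-\alpha\ge q/2$. Thus
$$H^2:=(\sqrt a-\sqrt\alpha)^2+(\sqrt{1-a}-\sqrt{1-\alpha})^2\le4\beta^2/q.$$
Squared Hellinger distance is subadditive over products, and Hellinger distance bounds total variation. Therefore $|\varphi_m-\alpha|\le\sqrt m\,H$, which gives the upper bound.

(3) If $\beta>0$, compare with the rule that selects $h$ when the success frequency is at least $\alpha+m^{-1/2}$. By Chebyshev's inequality, its size is at most $\alpha(1-\alpha)\le\alpha$. If $\beta<0$, use the threshold $\alpha-m^{-1/2}$. That rule has size at least $3/4\ge\alpha$.

In both cases Hoeffding's inequality bounds the probability of the wrong selection by
$$\exp\big(-2(|\beta|\sqrt m-1)_+^2\big)\le e^{2-m\beta^2}.\qquad∎$$

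For $t\ge0$ write $s=2^t$. The **lagged duel** at stage $t$ draws $J\in\{-1,0,\dots,t\}$ with
$$\Pr(J\le j)=2^{j-t}.$$
It then runs the duel of length $4^J$, or of length $0$ if $J=-1$.

Set $g_j=g(4^j)$ for $j\ge0$, set $g_{-1}=G_{-1}=0$, and let $G_t=\mathbb E\,g_J$. The law of $J$ gives $G_t=(G_{t-1}+g_t)/2$. Hence
$$g_t/2\le G_t\le g_t,\qquad G_t-G_{t-1}=g_t-G_t.\tag{2}$$

The next lemma shows that the lag costs little, yet guarantees progress at every stage.

**Lemma 2.** With $Q=q+1/s$,
$$\gamma-G_t\le C/s,\qquad g_t-G_t\ge c\,Q^3\min\{g_t,1/s\}.$$

*Proof.* By Lemma 1(3),
$$\gamma-G_t\le\frac1{2s}+\frac{2e^2}{s}\sum_{j\ge0}2^j|\beta|\,e^{-(2^j\beta)^2}\le\frac Cs.$$

For the second claim we may assume $\beta\ne0$. Since $g$ is nondecreasing,
$$g_t-G_t\ge\frac{2^j}{s}(g_t-g_j)\qquad(-1\le j\le t).\tag{3}$$
Taking $j=-1$ gives $g_t-G_t\ge g_t/(2s)$.

Next let $B=c_0q^{3/2}\min\{s,1/|\beta|\}$, with $c_0\le1$ a small constant. By Lemma 1(2), $g_j\le g_t/2$ whenever $2^j\le B$. Choose the largest such $j\ge0$, or $j=-1$ if $B<1$. In either case $2^j>B/2$, so (3) gives
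$$g_t-G_t\ge c\,q^{3/2}g_t\min\{1,1/(s|\beta|)\}.$$
If $s|\beta|\le1$, this is at least $cq^3g_t$. Otherwise $g_t\ge cq|\beta|$, and it is at least $cq^3/s$.

Combine this with the bound from $j=-1$, using $Q^3\le4(q^3+s^{-3})$. ∎

## 3. Proof of Theorem 1

### Releasing a hypothesis

To **release** $h$ at stage $t$, use two fresh blocks of $s^2$ examples.

1. Run $h$ and $h^\circ$ on the first block, with independent randomness on each example. Let $T$ be the first index by which both have made a mistake. Set $T=s^2$ if there is no such index.
2. On the second block, run the lagged duel with probability $\delta/\sqrt T$. Otherwise run the duel of full length $s^2$. Output the winner.

Let $w_t=\delta\,\mathbb E\,T^{-1/2}$. This is nonincreasing in $t$. The output has expected risk
$$V_t(h)=1-\alpha-(1-w_t)g_t-w_tG_t.$$

**Lemma 3.** Let $\varepsilon=\sqrt\mu+1/s$. For an absolute constant $C_1$:

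1. $\mu\le1-\alpha-g_t\le V_t(h)\le1-\alpha$.
2. $\sqrt{V_t(h)}\le\sqrt\mu+C_1/s$.
3. For $t\ge1$, $\;V_{t-1}(h)-V_t(h)\ge c\,\delta\,Q^3\min\{g_t,\varepsilon/s\}$.

*Proof.* Part 1 follows from $0\le G_t\le g_t\le\gamma$. For the other parts we first show
$$\delta\varepsilon/3\le w_t\le3\delta\varepsilon.\tag{4}$$
Since $\mathbb ET\le\min\{2/\mu,s^2\}$, Jensen's inequality gives the lower bound. For the upper bound, $T\ge\min\{T',s^2\}$ with $T'$ geometric of parameter $\mu$, and
$$\mathbb E\,T'^{-1/2}\le\mu\sum_{j\le1/\mu}j^{-1/2}+\sqrt\mu\le3\sqrt\mu.$$
If $\mu=0$, then $T=s^2$ and (4) is immediate.

For part 2, write
$$V_t(h)-\mu=(\gamma-g_t)+w_t(g_t-G_t).$$
The second term is at most $C\varepsilon/s$, by (4) and Lemma 2. By Lemma 1(3), the first is at most $C/s$, which is at most $C\varepsilon/s$ when $\mu\ge1/4$. When $\mu<1/4$ we have $|\beta|\ge\gamma>1/4$, so the first term is at most $C/s^2$. In all cases
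$$V_t(h)\le\mu+C\sqrt\mu/s+C/s^2,$$
which proves part 2.

For part 3, use $w_t\le w_{t-1}$ and $G_{t-1}\le g_{t-1}\le g_t$, followed by (2), (4) and Lemma 2:
$$V_{t-1}(h)-V_t(h)\ge w_t(G_t-G_{t-1})\ge c\,\delta\,\varepsilon\,Q^3\min\{g_t,1/s\}.$$
This suffices if $g_t\ge1/s$. If $g_t<1/s$, it suffices to show $\varepsilon\ge1/16$. That is clear when $\mu\ge1/4$. Otherwise $1/s>g_t\ge\beta^2>1/16$. ∎

### Challenging the incumbent

Let $\hat L$ be the empirical risk on $s^2$ fresh examples, and put
$$\xi(h)=s\Big|\sqrt{\hat L(h)}-\sqrt{L(h)}\Big|.$$
For any fixed, possibly randomized, hypothesis,
$$\Pr(\xi(h)\ge u)\le2e^{-u^2}.\tag{5}$$
This is a version of Okamoto's inequality [9]. To check it, recall that for $[0,1]$-valued variables with mean $L$, the Chernoff bound on the tail beyond $r$ is $\exp(-s^2[r\log(r/L)-r+L])$. Since $\log y\ge1-1/y$, applied to $y=\sqrt{r/L}$, the bracket is at least $(\sqrt r-\sqrt L)^2$.

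Let $\lambda=C_2\sqrt{\log(1/\delta)}$, with $C_2$ a sufficiently large constant. In particular, $\lambda\ge\max\{4,2C_1\}$. A challenger $h$ **replaces** the incumbent $f$ if
$$\sqrt{\hat L(h)}+\lambda/s\le\min\Big\{\sqrt{\hat L(f)},\sqrt{\hat L(f^\circ)}\Big\}.$$
Let $f'\in\{f,h\}$ be the new incumbent.

**Lemma 4.** For all $f,h$ and $t\ge1$, we have $\mathbb E\,V_t(f')\le V_{t-1}(f)$.

*Proof.* In this proof, $\mu,\gamma,g_t,Q,\varepsilon$ refer to $f$. Let $\pi$ be the replacement probability, and let $\Delta=V_t(h)-V_t(f)$. We must show
$$\pi\Delta\le V_{t-1}(f)-V_t(f).$$
The right side is nonnegative, so assume $\Delta>0$.

*The cost of a replacement.* Put $v=s\big(\sqrt{L(h)}-\sqrt\mu\big)+C_1$. By Lemma 3,
$$\sqrt\mu\le\sqrt{V_t(f)}<\sqrt{V_t(h)}\le\sqrt\mu+v/s.$$
Thus $v>0$ and $\Delta\le2v\sqrt\mu/s+v^2/s^2$. Lemma 3(1) also gives $\Delta\le g_t$. Therefore
$$\Delta\le(1+v)^2\min\{g_t,\varepsilon/s\}.\tag{6}$$

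*The probability of a replacement.* Let $f^*\in\{f,f^\circ\}$ have risk $\mu$. Replacement implies
$$\xi(h)+\xi(f^*)\ge\lambda+v-C_1\ge\lambda/2+v.\tag{7}$$
By (5), $\pi\le4\exp(-\lambda^2/16-v^2/4)$.

We also claim that $\pi\le CQ^6$. This is the step that removes the dependence on $k$. The claim is trivial unless $(1+2C_1)Q\le3/4$, so assume this.

We have $1-L(f^*)=\alpha+\gamma\le Q$. Since $v>0$, we also have $L(h)\ge\mu-2C_1/s$, and hence $1-L(h)\le(1+2C_1)Q$. So both $h$ and $f^*$ have risk at least $1/4$. Both have loss variance at most $CQ$, because the variance of a $[0,1]$-valued variable is at most one minus its mean.

By (7), replacement forces $\xi\ge1$ for one of the two, and hence $|\hat L-L|\ge1/(2s)$ for that hypothesis. Bernstein's inequality gives
$$\pi\le4\exp\left(-\frac{1/4}{CQ+1/(3s)}\right)\le4e^{-c/Q}\le CQ^6,$$
as claimed.

*Conclusion.* The geometric mean of the two bounds gives $\pi\le CQ^3e^{-\lambda^2/32-v^2/8}$. With (6),
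$$\pi\Delta\le Ce^{-\lambda^2/32}Q^3\min\{g_t,\varepsilon/s\}.$$
For $C_2$ large enough, this is at most the improvement guaranteed by Lemma 3(3). ∎

### The learner

If $n<5$, output a uniformly random constant label. Its expected risk is $1-\alpha$.

Otherwise let $m=4^t=s^2$ be as in the theorem. Using disjoint blocks of examples:

1. For $j=0,\dots,t$, run $A$ on $4^j$ examples to obtain $h_j$.
2. Set $f_0=h_0$. For $j=1,\dots,t$, let $h_j$ challenge $f_{j-1}$ on $4^j$ examples, producing $f_j$.
3. Release $f_t$ at stage $t$.

This uses at most $(8/3+2)4^t\le n$ examples.

**Proof of (a).** We have $R_n(M)=\mathbb E\,V_t(f_t)$. This is at most $1-\alpha$ by Lemma 3(1). It is nonincreasing in $t$ by Lemma 4, applied conditionally on $f_{t-1}$ and $h_t$.

**Proof of (b).** Whether or not the last challenge succeeds,
$$\sqrt{\mu(f_t)}\le\sqrt{L(h_t)}+\frac{\lambda+\xi(h_t)+\xi(f_{t-1})+\xi(f_{t-1}^\circ)}{s}.\tag{8}$$
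For $t=0$, this holds without the last fraction. By (5), each $\xi$ has bounded second moment. Lemma 3(2) and the triangle inequality in $L^2$ now give
$$\sqrt{R_n(M)}\le\sqrt{R_m(A)}+C\lambda/s.$$
Since $s^2>n/20$, part (b) follows.

**Proof of (c).** With probability at least $1-\delta$, the three deviations in (8) are at most $\sqrt{\log(6/\delta)}$. With probability at least $1-\delta$, the release uses the full duel. Condition on $f_t$, and let $\beta$ and $\mu$ refer to it.

If $s^2\beta^2\ge2+\log(1/\delta)$, Lemma 1(3) shows that the full duel selects the better competitor with probability at least $1-\delta$.

Otherwise $|\beta|\le C\lambda/s$, and either competitor will do, because the square roots of their risks differ by at most $4|\beta|$. This is trivial when $|\beta|\ge1/4$. When $|\beta|<1/4$, it follows from $\mu\ge1/4$ and the fact that the risks differ by at most $2|\beta|$.

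Thus the bound in (c) holds with probability at least $1-3\delta$. Running the construction with $\delta/3$ completes the proof. ∎

## 4. Proof of Theorem 2

### (a) Convex losses

Any two randomized predictors $f,f'$ can play a lagged duel. Take $\alpha=1/2$, and let example $z$ give a coin with success probability $(1+\ell(f',z)-\ell(f,z))/2$. Then $\beta=(L(f')-L(f))/2$, and the winner has expected risk
$$\frac{L(f)+L(f')}2-G(\beta),$$
where $G(\beta)$ is the quantity $G_t$ of Section 2 at scale $s=2^t$.

Here $\gamma=|\beta|$ and $q\ge1/2$. Lemmas 1 and 2, with (2), give
$$\begin{aligned}c\min\{|\beta|,s\beta^2\}&\le G(\beta)\le Cs\beta^2,\\ c\min\{|\beta|,1/s\}&\le|\beta|-G(\beta)\le C/s.\end{aligned}\tag{9}$$
The lower bound on $|\beta|-G(\beta)$ is immediate if $g_t\le|\beta|/2$. Otherwise it follows from the bound on $g_t-G_t$ in Lemma 2.

**The release.** Let $b$ be the uniform mixture of the constants $0$ and $1$. Let $h^+$ predict $1$ with probability $h(x)$ and $0$ otherwise, and let $h^\circ=1-h^+$. By convexity and by construction,
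$$\ell(h,z)\le\ell(h^+,z),\qquad\ell(h^+,z)+\ell(h^\circ,z)=2\ell(b,z).$$
Release $h$ at scale $s$ as follows, using at most $3s^2$ fresh examples.

1. On $s$ examples, toss coins with success probabilities $\ell(h^+,z)-\ell(h,z)$. Take $h$ if any coin succeeds, and $h^+$ otherwise.
2. Let that predictor play a lagged duel against $h^\circ$.
3. Let the winner play a lagged duel against $b$, and output the final winner.

Call $L(b)-L(f)$ the *gain* of $f$. Let $u$ be the gain of $h^+$, and let $\rho=L(h^+)-L(h)\ge0$. The gains of $h,h^+,h^\circ$ are $u+\rho,\,u,\,-u$. Their maximum is
$$\Gamma=\rho/2+|u'|,\qquad\text{where }u'=u+\rho/2.$$
All three gains lie in $[-\Gamma,\Gamma]$, and $\Gamma\le|u|+\rho$.

Let $W_s=W_s(h)$ be the expected gain of the output. We claim that for constants $c_3\le1\le C_3$,
$$\begin{aligned}c_3\min\{\Gamma,s\Gamma^2\}&\le W_s\le C_3s\Gamma^2,\\ c_3\min\{\Gamma,1/s\}&\le\Gamma-W_s\le C_3/s.\end{aligned}\tag{10}$$

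Step 1 takes $h$ with probability $\psi=1-(1-\rho)^s$. This satisfies $c\min\{1,s\rho\}\le\psi\le s\rho$ and $(1-\psi)\rho\le1/s$. The gain $Y$ of the winner of step 2 has mean
$$\mathbb EY=\psi\big(\rho/2+G(u')\big)+(1-\psi)G(u).$$
By (9), $\mathbb EY\le Cs\Gamma^2$, and
$$\Gamma-\mathbb EY\le C/s+(1-\psi)\rho\le C/s.$$
Also $\mathbb EY\ge c\min\{\Gamma,s\Gamma^2\}$. If $\rho\ge|u|$, this follows from the term $\psi\rho/2$. Otherwise $|u|,|u'|\ge\Gamma/4$, and it follows from (9).

After step 3 we have $W_s=\mathbb E[Y/2+G(Y/2)]$, which gives the first line of (10). Moreover,
$$\Gamma-W_s=\mathbb E\Big[(\Gamma-Y_+)+\big(|Y|/2-G(Y/2)\big)\Big].$$
This is at most $\Gamma-\mathbb EY+C/s\le C/s$. Both summands are nonnegative. If $Y\le\Gamma/2$, the first is at least $\Gamma/2$. Otherwise the second is at least $c\min\{\Gamma,1/s\}$. This proves (10).

**Progress between scales.** Let $\theta=c_3/(2C_3)$, and fix a power of two $K\ge2C_3/(c_3\theta)$.

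- If $s\Gamma\le\theta$, the first line of (10) gives $W_s\le W_{Ks}/2$.
- If $s\Gamma>\theta$, the second line gives $W_{Ks}-W_s\ge c_3\theta/(2s)$.

Therefore
$$W_{Ks}-W_s\ge c\min\{W_{Ks},1/s\}.\tag{11}$$

**The learner.** Use the scheme of Section 3 at scales $s=1,K,K^2,\dots$, up to the largest $s$ with $6s^2\le n$. Output $b$ if $n<6$. At scale $s$, train the challenger $h$ on $s^2$ examples. It replaces $f$ if, on $s^2$ further examples,
$$\hat L(h)+\lambda/s\le\min\{\hat L(f),\hat L(f^\circ)\},$$
where $\lambda>C_3$ is a large constant.

Put $\mu(f)=\min\{L(f),L(f^\circ)\}=L(b)-\Gamma(f)$ and $v=s(L(h)-\mu(f))+C_3$. By (10), replacement loses gain
$$W_s(f)-W_s(h)\le\min\{W_s(f),v/s\}.$$
There is no loss unless $v>0$. In that case Hoeffding's inequality bounds the replacement probability by $e^{-(\lambda+v-C_3)^2/2}$. So the expected loss is at most
$$(1+v)\,e^{-(\lambda+v-C_3)^2/2}\min\{W_s(f),1/s\}.$$
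For large $\lambda$, (11) shows that this is at most $W_s(f)-W_{s/K}(f)$. Since also $W_1\ge0$, the learner is monotone.

Each empirical risk has expected absolute error at most $1/s$. Hence the new incumbent satisfies $\mathbb E\,\mu(f')\le L(h)+C/s$. By (10), its release adds at most $C_3/s$. Taking $m=s^2$ proves (a). ∎

### (b) Squared loss

For squared loss, $L(b)-L(1/2)=1/4$ under every distribution. This fixed gap allows a simpler release.

Start with $f_0\equiv1/2$. At stage $t\ge1$, train $h$ on $m_t=1600\cdot2^t$ examples. Write $f=f_{t-1}$ and $\tau=1/100$. On $m_t$ further examples compute
$$Z_i=\tau\big(\ell(f,z_i)-\ell(h,z_i)\big).$$
Set $f_t=h$ if $\sum_i(Z_i-Z_i^2)>0$, and $f_t=f$ otherwise. After the last stage $t\ge0$ that fits in the sample, output $b$ with probability $\eta_t=2^{-t-1}$, and $f_t$ otherwise.

**Monotonicity.** We use $e^{y-y^2}\le1+y$ for $y\ge-1/2$, as in [2]. If $\Delta=L(h)-L(f)>0$, Markov's inequality bounds the replacement probability by $e^{-\tau m_t\Delta}$. So the incumbent's expected risk increases by at most $1/(\tau m_t)=2^{-t}/16$.

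Let $\Gamma_t=L(b)-\mathbb EL(f_t)$. Then $\Gamma_0=1/4$ and $\Gamma_t\ge\Gamma_{t-1}-2^{-t}/16$, so $\Gamma_t\ge1/8$ for all $t$. The output's expected gain is $(1-\eta_t)\Gamma_t$, and
$$(1-\eta_t)\Gamma_t-(1-\eta_{t-1})\Gamma_{t-1}\ge\frac{2^{-t-1}}8-\frac{2^{-t}}{16}=0.$$

**Rate.** Write $e_f=L(f)-L_{\mathcal F}$. Since $(f+h)/2\in\mathcal F$, the parallelogram identity gives $\mathbb E(f-h)^2\le2(e_f+e_h)$. Thus $\mathbb EZ_i^2\le8\tau^2(e_f+e_h)$.

If $e_f<2e_h$, the new incumbent has excess risk at most $2e_h$. Otherwise
$$\mathbb EZ_i-2\,\mathbb EZ_i^2\ge\tau e_f(1/2-24\tau)\ge\tau e_f/4.$$
Since $e^{-y+y^2}\le1-y+2y^2$ for $|y|\le\tau$, the incumbent survives with probability at most $e^{-\tau m_te_f/4}$.

In both cases, conditionally on $f$ and $h$,
$$\mathbb E\,e_{f_t}\le2e_h+4/(\tau m_t).$$
The release adds at most $\eta_t=O(1/m_t)$, and $m_t\ge cn$. ∎

## 5. Proof of Theorem 3

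Here we use a soft competition as in [6], with a linear response function. Let $\Pi$ give positive probability to every member of the countable class.

Draw $2^t$ independent hypotheses from $\Pi$ and run a knockout tournament. Each match uses one fresh example $z$, and $f$ beats $f'$ with probability
$$\frac{1+\ell(f',z)-\ell(f,z)}2.$$
Use the largest $t$ with $2^t-1\le n$, and output the champion.

Let $\nu_t$ be the law of the champion, and $r_t$ its expected risk. The two finalists of a tournament of depth $t+1$ are independent with law $\nu_t$. Hence
$$\nu_{t+1}(h)=\nu_t(h)\big(1+r_t-L(h)\big),\qquad r_{t+1}=r_t-\operatorname{Var}_{\nu_t}(L).$$
These are the replicator equation and Fisher's fundamental theorem; compare Schlag's imitation rules [11]. The second identity proves monotonicity.

Let $r_\infty=\lim r_t$. If some $h$ had $L(h)<r_\infty$, then $\nu_t(h)$ would grow geometrically without bound. This is impossible, so the learner is consistent.

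For Bayes consistency, fix a countable algebra generating the Borel sets of the input space, and a countable dense set of predictions. Consider the simple predictors built from these two. They form a countable class.

Under any $D$, every measurable predictor is a limit in probability of members of this class, and hence an almost sure limit along a subsequence. By continuity and bounded convergence, the infimum of the risk over the class is the Bayes risk. ∎

## 6. Proof of Theorem 4

The obstruction resembles the "sudden death" of [6]. A hypothesis that is never chosen at the start can never be chosen later.

### (a) Polynomial graphs

For each real polynomial $p$ of degree less than $d$, let $h_p$ be the indicator of its graph in $[0,1]\times\mathbb R$. By interpolation, any $d$ points with distinct abscissae are shattered. If $d+1$ points lie on one graph, no graph contains exactly $d$ of them. So the VC dimension is $d$.

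Under $D_{p,\eta}$, the input is $(U,p(U))$ with $U$ uniform on $[0,1]$, and the label is an independent Bernoulli$(\eta)$ variable. Distinct graphs meet in finitely many points. Therefore
$$L(h_p)=1-\eta,\qquad L(h_{p'})=\eta\quad(p'\ne p).$$

Fix a proper learner that is monotone for $n\ge d-1$. Draw the coefficients of $p$ independently from the standard Gaussian law. Given $d-1$ examples from $D_{p,1/3}$, the conditional law of $p$ is a nondegenerate Gaussian on an affine line. It has no atoms, so the learner outputs $h_p$ with probability zero. By Fubini's theorem, this also holds for some fixed $p$.

For that $p$, under $D_{p,1/3}$, we have $R_{d-1}=1/3$, the smallest possible risk. Monotonicity forces the learner to output $h_p$ with probability zero for every $n\ge d-1$.

Now $D_{p,1}^n$ is absolutely continuous with respect to $D_{p,1/3}^n$. So the learner almost surely avoids $h_p$ under $D_{p,1}$ as well. Under this distribution, $h_p$ has risk $0$ and every other hypothesis has risk $1$. ∎

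### (b) Lines over a finite field

Use the indicators of the $q^2$ nonvertical lines in $\mathbb F_q^2$. As in (a), the VC dimension is $2$. Define $D_{p,\eta}$ as before, with $U$ uniform on $\mathbb F_q$.

Given one example from a uniformly random line, $q$ lines are equally likely. So for some $p$, the learner outputs $h_p$ with probability at most $1/q$ after one example from $D_{p,1/3}$.

Under that distribution, $h_p$ has risk $2/3$, and every other line has risk in $[1/3,\,1/3+1/(3q)]$. Thus $R_1\le1/3+2/(3q)$. A monotone learner therefore outputs $h_p$ with probability at most $2/q$ for every $n\ge1$.

The density of $D_{p,1}^n$ with respect to $D_{p,1/3}^n$ is at most $3^n$. Hence, under the realizable distribution $D_{p,1}$,
$$R_n\ge(1-1/q)(1-2\cdot3^n/q).$$
So $R_n\le1/2$ requires $n\ge\log_3q-O(1)$.

Every ERM identifies $p$ from two distinct positive points, and so has $R_2\le1/q$ under $D_{p,1}$. For $q\ge23$ this contradicts the displayed bound, so no ERM is monotone. ∎

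### (c) Failure at arbitrarily large sample sizes

Hypotheses are all real polynomials. Examples are triples $(d,x,y)$ with $d\ge2$ an integer, $x\in[0,1]\times\mathbb R$ and $y\in\{0,1\}$. Let $h_{p,d}=h_p$ if $\deg p<d$, and $h_{p,d}\equiv0$ otherwise. Define
$$\ell\big(p,(d,x,y)\big)=2^{-d}\,\mathbf 1[h_{p,d}(x)\ne y].$$

The part of this loss supported on index $d$ is $2^{-d}$ times an indicator from a class of VC dimension at most $d+1$. The standard VC uniform convergence bound therefore gives
$$\mathbb E\sup_p|\hat L(p)-L(p)|\le\sum_{d\ge2}2^{-d}\,C\sqrt{d/n}=O(1/\sqrt n).$$
So ERM has the claimed rate.

Suppose a learner is monotone for all $n\ge N$, where $N\ge1$. Fix the first coordinate at $d=N+1$. The risks under $D_{p,\eta}$ are those in (a), multiplied by $2^{-d}$. The argument of (a) gives a distribution on which the optimal risk is $0$, while $R_n=2^{-d}$ for all $n\ge N$. Hence the learner is not consistent. ∎

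This example is also a supervised problem with a single input, polynomials as predictions, and triples as labels. So the transformation theorem of [1] cannot extend to all bounded losses, with any vanishing overhead. It also shows that the continuity assumption in Theorem 3 cannot simply be dropped.

## 7. Scope

Our learners are randomized, and the learner of Theorem 1 is given $\delta$, as the PAC model allows. We do not know whether a deterministic monotone learner can satisfy (1) for all $\delta$ at once. Our bounds also do not preserve exponential distribution-dependent rates, or the fastest classification rates under margin conditions. The learner in the Corollary is improper, and Theorem 4 shows that this is necessary.
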